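\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calO}{\mathcal O}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frX}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Ainf}{A_{\inf}}
\newcommand{\Bpd}{B^{\mathrm{pd}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tot}{\mathrm{Tot}}
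\newcommand{\dotimes}{\otimes^{\mathbb L}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Breuil--Kisin cohomology and topological Hochschild homology:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Bhatt, Morrow and Scholze: the existence of Breuil--Kisin cohomology, and the description of $A\Omega$ in terms of topological Hochschild homology. A lemma on polynomials in one variable produces a cosimplicial ring with a universal property, and every comparison map comes from that property. The map to $A\Omega$ exists because a normalized $n$-cochain is an $n$-fold difference, and is therefore divisible by $\mu^n$. The map to $\TC^-$ exists because the cyclotomic Frobenius lifts the Frobenius modulo $p$, which we prove directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
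\tableofcontents

\section{Introduction}

This paper gives new proofs of the two results that \cite{BMS2} calls main theorems, namely its Theorem 1.2 and its Theorem 1.8 (restated there as Theorem 9.6). The first concerns integral $p$-adic cohomology, and our proof of it involves no spectra. The second concerns topological Hochschild homology, and follows from the same construction.

\subsection{Breuil--Kisin cohomology}

Let $K/\mathbb Q_p$ be complete and discretely valued, with perfect residue field $k$ and uniformizer $\varpi$, and let $C$ be a completed algebraic closure. Put $\frS=W(k)[[z]]$, with the Frobenius lift $\varphi(z)=z^p$. Let $\tilde\theta:\frS\to\calO_K$ be the $W(k)$-algebra map $z\mapsto\varpi$, and let $E$ be an Eisenstein polynomial generating its kernel.

Let $\Ainf=W(\calO_C^\flat)$, with Fontaine's map $\theta$, and put $\tilde\theta=\theta\varphi^{-1}$. A compatible system $\epsilon$ of primitive $p$-power roots of unity gives elements
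\[
q=[\epsilon],\qquad \mu=q-1,\qquad [m]_q=\tfrac{q^m-1}{q-1},\qquad \tilde\xi=[p]_q,\qquad \xi=\varphi^{-1}(\tilde\xi),
\]
with $\ker\theta=(\xi)$ and $\ker\tilde\theta=(\tilde\xi)$. We map $\frS$ to $\Ainf$ by the Frobenius on $W(k)$ and $z\mapsto[\varpi^\flat]^p$. This map commutes with $\varphi$ and $\tilde\theta$. Finally, $A\Omega$ and $R\Gamma_{\Ainf}=R\Gamma(-,A\Omega)$ are as in \cite{BMS1}.

\begin{theorem}[{\cite[Theorem 1.2]{BMS2}}]\label{thm:BK}
To a proper smooth formal scheme $\frX/\calO_K$ one can attach functorially a perfect complex $R\Gamma_\frS(\frX)$ of $\frS$-modules with a $\varphi$-linear endomorphism $\varphi$, together with the following natural equivalences.
\begin{enumerate}
\item $R\Gamma_\frS(\frX)\otimes_\frS\Ainf\simeq R\Gamma_{\Ainf}(\frX_{\calO_C})$, compatibly with $\varphi$. The linearization of $\varphi$ is invertible over $\frS[\frac1E]$, so the cohomology groups of $R\Gamma_\frS(\frX)$ are Breuil--Kisin modules. Over $\Ainf[\frac1\mu]$ one obtains $R\Gamma_{\text{\rm\'et}}(\frX_C,\Z_p)\otimes_{\Z_p}\Ainf[\frac1\mu]$.
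\item $R\Gamma_\frS(\frX)\dotimes_{\frS,\theta}\calO_K\simeq R\Gamma_{\mathrm{dR}}(\frX/\calO_K)$, where $\theta=\tilde\theta\varphi$.
\item $R\Gamma_\frS(\frX)\dotimes_\frS W(k)\simeq R\Gamma_{\mathrm{crys}}(\frX_k/W(k))$, compatibly with $\varphi$. Here $\frS\to W(k)$ kills $z$ and is the Frobenius on $W(k)$.
\end{enumerate}
\end{theorem}

\subsection{From $\THH$ to $A\Omega$}

Let $A$ be the $p$-adic completion of a smooth $\calO_C$-algebra, and put $A\Omega_A=R\Gamma(\mathrm{Spf}\,A,A\Omega)$. A map $S\to S'$ of $p$-complete $p$-torsion-free rings is \emph{quasisyntomic} if $S/p\to S'/p$ is flat and its cotangent complex has Tor-amplitude in $[-1,0]$. It is a \emph{cover} if moreover $S/p\to S'/p$ is faithfully flat. Write $R\Gamma_{\mathrm{syn}}(A,-)$ for sheaf cohomology on the resulting site of quasisyntomic $A$-algebras.

\begin{theorem}[{\cite[Theorems 1.8 and 9.6]{BMS2}}]\label{thm:TC}
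Let $C/\mathbb Q_p$ be any perfectoid field containing $\mu_{p^\infty}$, and let $A$ be as above. Then
\[
A\Omega_A\simeq R\Gamma_{\mathrm{syn}}(A,\pi_0\TC^-(-;\Z_p))
\]
as $E_\infty$-$\Ainf$-algebras, functorially in $A$ and compatibly with $\varphi$.
\end{theorem}

\subsection{The method}

We construct a cosimplicial ring $\Delta(A)$ by a universal property. That property gives maps from $\Delta(A)$ to the \v Cech complexes computing crystalline, pro-\'etale and quasisyntomic cohomology. Three observations then do the work.

First, $\Delta(A)$ is built from rings of polynomials in one variable, each having a basis with one element in every degree (Lemma~\ref{lem:basis}). The leading coefficients specialize to $1/m!$ and to $1/[m]_q!$. Both the crystalline comparison and the $q$-Poincar\'e lemma are thus comparisons of leading coefficients.

Second, the group cochain attached to a normalized element of degree $n$ is divisible by $\mu^n$ (Lemma~\ref{lem:divisible}). So the tautological map to pro-\'etale cochains already lands in the subcomplex $\eta_\mu$. The resulting map to $A\Omega$ is functorial, multiplicative and $\varphi$-equivariant by construction.

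Third, in the cases we need, $\pi_0\TC^-(S;\Z_p)$ has a dense subring whose elements are fractions with numerator in $W(S^\flat)$ and denominator a nonzerodivisor modulo $p$. This forces its Frobenius to lift the $p$-th power map (Proposition~\ref{prop:froblift}).

\begin{remark}[Comparison with earlier proofs]
In \cite{BMS2}, the map to $A\Omega$ is first built in the almost category, by iterating Frobenius along the Nygaard filtration. It is made integral by left Kan extension and descent on an auxiliary site. Theorem~\ref{thm:BK} is then deduced using $\THH$ over $\mathbb S[z]$, the calculation of $\TC^-$ in characteristic $p$, and a form of the Segal conjecture.

The closest proof to ours, and the simplest earlier one we know, is that of Bhatt--Scholze \cite{BS}. It constructs prismatic envelopes by derived base change (Proposition 3.13 there), proves the crystalline, Hodge--Tate and de~Rham comparisons (\S\S5--6), and reaches $A\Omega$ through $q$-crystalline cohomology (\S\S16--17). It reaches $\TC^-$ through derived prismatic cohomology and its Nygaard filtration (\S\S12--13). Tsuji \cite{Ts1,Ts2} proves the comparison with $A\Omega$, with coefficients, using $q$-Higgs complexes. Functoriality and products for those complexes need separate arguments.

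Our $\Delta(A)$ is a \v Cech--Alexander complex for prismatic cohomology, and the idea of defining Breuil--Kisin cohomology this way belongs to \cite{BS}. However, we use no theorem about prisms. The Hodge--Tate comparison, the $q$-crystalline site, simplicial $\delta$-rings and derived prismatic cohomology do not appear, and nothing is left Kan extended to construct a comparison map.
\end{remark}

\begin{remark}[Sources of the ingredients]
Explicit bases and presentations of envelopes, close to Lemma~\ref{lem:basis}, occur in \cite[\S1]{Pr}, \cite[Theorem 3.5]{GLQ}, \cite{Ts1} and \cite[\S3]{AKN}. The relation to divided powers in \S\ref{sec:crys} is that of \cite[\S2]{BS}. The double complex arguments are modelled on \cite{BdJ} and \cite{Pr}. The use of all units as coordinates comes from \cite{BMS1}, and actions that are trivial modulo $\mu$ are central to \cite{MT}. The closest statement to Lemma~\ref{lem:divisible} that we know is \cite[Lemma 3.8]{Pe}, which realizes the terms of a prismatic \v Cech nerve as rings of continuous cochains. The proof of Proposition~\ref{prop:froblift} uses the $q$-divided power operation of \cite[\S16]{BS}, and is related to the $\delta$-ring description of a relative $\TP_0$ in \cite[\S3]{LW}. The preliminaries in \S\ref{ss:prelim} are due to \cite{BMS2}, building on \cite{He} and \cite{Bh}; we include their proofs.
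\end{remark}

\subsection{Overview of the paper}

We construct $\Delta(A)$ in \S\ref{sec:roots}. It is compared with crystalline cohomology in \S\ref{sec:crys} and with $A\Omega$ in \S\ref{sec:AOmega}, and Theorem~\ref{thm:BK} follows in \S\ref{sec:BK}. Theorem~\ref{thm:TC} is proved in \S\ref{sec:TC}. The other results of \cite{BMS2}, such as those on $\Z_p(n)$, are not treated.

Besides classical crystalline and cyclic homology, we rely on the basic properties of $A\Omega$ from \cite{BMS1}, the formalism of \cite{NS}, and B\"okstedt's calculation of $\THH$ of a perfect field. These inputs are stated where they are used.

\subsection*{Conventions}

The triple $(B,d,\calO)$ is either $(\frS,E,\calO_K)$ or $(\Ainf,\tilde\xi,\calO_C)$, with $C$ as in Theorem~\ref{thm:TC}. We identify $B/d=\calO$ by $\tilde\theta$, and put $\theta=\tilde\theta\varphi$ and $I=(p,d)$. Let $\kappa$ be the residue field of $\calO$. An element $b$ of the local ring $B$ is \emph{distinguished} if its image in $W(\kappa)$ has valuation one. This holds for $d$, and is preserved by $\varphi$ and by multiplication by units.

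A \emph{smooth} $\calO$-algebra $A$ means the $p$-adic completion of one. A \emph{framing} is a set of units $\square=\{T_1,\dots,T_r\}$ such that $A/p$ is \'etale over $(\calO/p)[T_i^{\pm1}]$. We call $A$ \emph{small} if it has a framing.

A \emph{$\delta$-ring} is here a $p$-torsion-free $\Z_{(p)}$-algebra with an endomorphism $\varphi$ lifting Frobenius. We put $\delta(f)=(\varphi(f)-f^p)/p$, so that
\begin{equation}\label{eq:delta}
\delta(f+g)=\delta(f)+\delta(g)-\sum_{0<i<p}\tfrac1p\tbinom pi f^ig^{p-i},\qquad
\delta(fg)=\varphi(f)\delta(g)+\delta(f)g^p .
\end{equation}
If $b\in B$ is distinguished, then $\delta(b)$ is a unit, as one sees in $W(\kappa)$.

We regard a cosimplicial module as a complex through its normalization $N$, the intersection of the kernels of the codegeneracies. The symbol $\cotimes$ denotes the $I$-completed tensor product, derived when applied to complexes.

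\section{Test rings and roots}\label{sec:roots}

In this section we construct $\Delta(A)$ for a small algebra $A$. The only calculation is in \S\ref{ss:poly}.

\subsection{A lemma on polynomials}\label{ss:poly}

Let $R$ be a $\delta$-$B$-algebra in which all $\varphi^n(d)$ are nonzerodivisors, and let $L$ be obtained by inverting these elements and $p$. Extend $\varphi$ to $L[X]$ by $X\mapsto X^p$. Given $c\in R$, put
\[
x_0=X,\qquad x_1=\frac{X^p-c}{d},\qquad x_{n+1}=\delta(x_n)\quad(n\geq1),\qquad H=R[x_0,x_1,\dots]\subset L[X].
\]
By \eqref{eq:delta}, $H$ is a $\delta$-ring. For $m=\sum m_np^n$ with $0\leq m_n<p$, put
\[
e_m=\prod_{n\geq0}x_n^{m_n},\qquad \langle m\rangle=\prod_{n\geq0}\varphi^n(d)^{\lfloor m/p^{n+1}\rfloor}.
\]

\begin{lemma}\label{lem:basis}
The $e_m$ form an $R$-basis of $H$. The polynomial $e_m$ has degree $m$ and leading coefficient in $\langle m\rangle^{-1}R^\times$. Any other sequence in $H$ with such degrees and leading coefficients is also a basis.
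\end{lemma}

\begin{proof}
Give $x_n$ weight $p^n$, and let $H_m$ be the $R$-span of the monomials of weight $\leq m$. Its elements have degree $\leq m$. By \eqref{eq:delta}, we have $\delta(H_m)\subset H_{pm}$, and $\delta$ induces a map of sets $H_m/H_{m-1}\to H_{pm}/H_{pm-1}$. We claim that
\begin{equation}\label{eq:relation}
x_n^p\equiv d_nx_{n+1}\pmod{H_{p^{n+1}-1}}\qquad\text{for some }d_n\in\varphi^n(d)B^\times .
\end{equation}
For $n=0$, take $d_0=d$. Assume the claim for $n$, apply $\delta$, and work modulo $H_{p^{n+2}-1}$. The left side becomes
\[
\delta(x_n^p)=\sum_{i=1}^p\tbinom pi p^{i-1}x_n^{p(p-i)}\delta(x_n)^i\equiv pb\,x_{n+1}^p
\]
for some $b\in B$. Here we used \eqref{eq:relation} and the fact that $\delta(x_n)$ is $0$ or $x_{n+1}$. The right side becomes $\varphi(d_n)x_{n+2}+\delta(d_n)x_{n+1}^p$. As $\delta(d_n)$ is a unit, we may take $d_{n+1}=\varphi(d_n)/(pb-\delta(d_n))$.

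By \eqref{eq:relation}, a monomial of weight $m$ is a multiple of $e_m$ modulo $H_{m-1}$. So the $e_m$ span $H$. Also by \eqref{eq:relation}, the coefficient $c_n$ of $X^{p^n}$ in $x_n$ satisfies $c_0=1$ and $c_{n+1}=c_n^p/d_n$. This gives the leading coefficient of $e_m$. It is a unit of $L$, so the $e_m$ are independent. The last assertion follows by a triangular change of basis.
\end{proof}

\subsection{Adjoining roots}

Fix a small $\calO$-algebra $A$.

\begin{definition}
A \emph{test ring} is an $I$-adically complete $\delta$-$B$-algebra $R$ with an $\calO$-algebra map $A\to R/d$, such that either $d$ is a nonzerodivisor on $R/p$, or $dR=pR$. In the first case $R$ is \emph{transversal}.

A \emph{root} of $a\in A^\times$ in $R$ is an element $x$ with $\varphi(x)=x^p$ and $x^p=a$ in $R/d$. It is necessarily a unit.
\end{definition}

Suppose that $R$ is transversal, and that $f\in B$ is such that $(p,f)$ and $I$ have the same radical. Examples are $\varphi^n(d)$ and, over $\Ainf$, the elements $\xi$ and $\mu^n$. Then $(p,f)$ is a regular sequence on $R$, so its associated graded ring is polynomial in two variables. By completeness, multiplication by $f$ is a closed embedding, and $R/f$ is $p$-complete and $p$-torsion-free. In particular, in a test ring of either kind the $\varphi^n(d)$ are nonzerodivisors and $R/d$ is $p$-complete.

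A \emph{family} is a finite set $\Lambda$ with a unit $a_\lambda\in A^\times$ for each $\lambda\in\Lambda$. Repetitions are allowed.

\begin{proposition}\label{prop:roots}
Let $\Lambda$ be a family.
\begin{enumerate}
\item For every test ring $R$ there is a universal test ring $R\{\Lambda\}$ over $R$ equipped with a root $X_\lambda$ of each $a_\lambda$. It is the completion of a free $R$-module with $1$ in a basis. Its formation commutes with completed base change in $R$.
\item If $\Lambda$ contains a framing, there is a universal test ring $D_\Lambda$ equipped with such roots. It is transversal, and $D_\Lambda/I$ is flat over $B/I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By iteration we may assume that $\Lambda$ consists of one unit $a$. Choose $c\in R$ lifting its image in $R/d$, and let $R\{a\}$ be the completion of $H$. It is a $\delta$-ring, since $\delta(I^{n+1}H)\subset I^nH$. By Lemma~\ref{lem:basis} it is a completed free module, hence a test ring of the same kind as $R$. The basis is compatible with base change.

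Let $x$ be a root of $a$ in a test ring $R'$ over $R$. Then $X\mapsto x$ defines a $\varphi$-equivariant map from $L[X]$ to the corresponding localization of $R'$. It sends $x_1$ into $R'$, and hence all of $H$ into $R'$. Its completion is the required map. It is unique because the inverted elements are nonzerodivisors in $R'$.

(2) For a framing $\square$, let $D_\square$ be the $I$-completely \'etale $B[X_i^{\pm1}]$-algebra lifting $A[X_i]/(X_i^p-T_i)$. By \'etaleness it has a unique Frobenius lift over $B$ with $X_i\mapsto X_i^p$. Roots $x_i\in R$ of the $T_i$ give a map $D_\square/d\to R/d$, which lifts uniquely to a $B$-algebra map $h:D_\square\to R$ with $h(X_i)=x_i$. The maps $h\varphi$ and $\varphi h$ agree on $B[X_i^{\pm1}]$ and modulo $I$, so they are equal. In general, put $D_\Lambda=D_\square\{\Lambda\smallsetminus\square\}$.
\end{proof}

Modulo $p$ we have $\theta(b)=\tilde\theta(b)^p$. Thus $X_i\mapsto T_i$, together with $a\mapsto a^p$ on $A\subset D_\square/d$, defines a map
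\begin{equation}\label{eq:relfrob}
D_\square\otimes_{B,\theta}\calO/p\xrightarrow{\ \cong\ }A/p .
\end{equation}
It is an isomorphism because it is the relative Frobenius of the \'etale map $(\calO/p)[T_i^{\pm1}]\to A/p$.

\subsection{The complex $\Delta(A)$}

Write $\Lambda\times[n]$ for the family made of $n+1$ copies of $\Lambda$.

\begin{lemma}\label{lem:descent}
For a test ring $R$, the map $R\to R\{\Lambda\times[\bullet]\}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The target is the completed \v Cech nerve of $R\to R\{\Lambda\}$. An $R$-linear retraction of this map gives a contracting homotopy.
\end{proof}

\begin{construction}
Let $\Sigma$ run through the finite subsets of $A^\times$ containing a framing. Put
\[
D^\bullet_\Sigma=D_{\Sigma\times[\bullet]},\qquad \Delta(A)=\varinjlim_\Sigma D^\bullet_\Sigma .
\]
This is a cosimplicial $\delta$-$B$-algebra. By the universal property, it is functorial for all maps of small algebras.
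\end{construction}

\begin{lemma}\label{lem:independent}
Each map $D_\Sigma^\bullet\to\Delta(A)$ is a quasi-isomorphism. In particular, $\Delta(A)$ is derived $I$-complete.
\end{lemma}

\begin{proof}
Fix a framing $\square$, and let $M_\Sigma$ be the total complex of the bicosimplicial ring
\[
D^i_\Sigma\{\square\times[j]\}=D^j_\square\{\Sigma\times[i]\}.
\]
By Lemma~\ref{lem:descent}, both maps $D_\Sigma^\bullet\to M_\Sigma\leftarrow D_\square^\bullet$ are quasi-isomorphisms. They are natural in $\Sigma$, so all transition maps in the colimit are quasi-isomorphisms.
\end{proof}

By Proposition~\ref{prop:roots}(2), each $D_\Lambda$ is Tor-independent over $B$ of every $B/I$-module $M$. If $M$ has finite Tor-dimension over $B$, it follows that
\begin{equation}\label{eq:termwise}
\Delta(A)\dotimes_BM\simeq D_\square^\bullet\otimes_BM .
\end{equation}
The hypothesis is automatic for $B=\frS$. For $B=\Ainf$ we need only $M=\Ainf/(p,\xi)$.

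\begin{corollary}\label{cor:basechange}
For $A$ small over $\calO_K$, the natural map $\Delta(A)\cotimes_\frS\Ainf\to\Delta(A_{\calO_C})$ is an equivalence.
\end{corollary}

\begin{proof}
The image of $E$ is a distinguished multiple of $\tilde\xi$, so it generates $(\tilde\xi)$. Hence test rings for $A_{\calO_C}$ are test rings for $A$, which gives the map. We may construct the universal rings over $\Ainf$ using the generator $E$. Then both $D_\square$ and the bases $e_m$ are compatible with base change. Now apply \eqref{eq:termwise} with $M=\Ainf/I$, and use completeness.
\end{proof}

\section{Crystalline and de~Rham cohomology}\label{sec:crys}

We show that, after a Frobenius twist, the rings $D_\Lambda$ become divided power (PD) envelopes. We need the following standard fact.

\begin{lemma}\label{lem:pd}
Let $R$ be a $\delta$-ring and $t\in R$. Then $R'=R[t^n/n!:n\geq1]\subset R[\frac1p]$ is a $\delta$-ring, and $\varphi(t)\in pR'$.
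\end{lemma}

\begin{proof}
We have $\varphi(t)=p(\delta(t)+t^p/p)\in pR'$. For $n\geq1$, both $\varphi(t^n/n!)$ and $(t^n/n!)^p$ therefore lie in $pR'$. So $\varphi$ preserves $R'$ and lifts Frobenius on a set of generators.
\end{proof}

Let $\Bpd$ be the $p$-adic completion of $B[d^n/n!]$. In it, $\varphi(d)/p=\delta(d)+d^p/p$ is a unit, since $d^p/p$ is nilpotent modulo $p$. We consider the PD thickenings
\[
(V\to\overline V)=(\Bpd\to\calO/p),\qquad(\calO\to\calO/p),\qquad(W(k)\to k),
\]
the last only when $B=\frS$. The first maps to the other two, by $\tilde\theta$ and by $z\mapsto0$ respectively.

\begin{construction}\label{cons:P}
Let $\Lambda$ be a family containing a framing $\square$. Let $P_{\Lambda,V}$ be the universal $p$-complete PD thickening of $A_{\overline V}=A\otimes_\calO\overline V$ over $V$ equipped with a lift $X_\lambda$ of each $a_\lambda$. Explicitly, $P_{\square,V}$ is the $p$-completely \'etale lift of $A_{\overline V}$ over $V[X_i^{\pm1}]$. Adding a unit $a$ to the family replaces $P$ by the completed PD polynomial ring $P\langle X-\tilde a\rangle^\wedge$, where $\tilde a\in P$ lifts $a$. In particular, $P_{\Lambda,V}$ is the completed base change of $P_\Lambda:=P_{\Lambda,\Bpd}$.

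The ring $P_{\Sigma,V}$ maps to every $p$-complete PD thickening of $A_{\overline V}$ over $V$, and its \v Cech nerve is $P_{\Sigma\times[\bullet],V}$. This is thus a \v Cech--Alexander complex, and it computes $R\Gamma_{\mathrm{crys}}(A_{\overline V}/V)$, naturally in $(A,\Sigma)$. For $V=\calO$ this cohomology is the $p$-completed de~Rham complex $\Omega_{A/\calO}$. See \cite[\S7]{BO} or \cite[\S2]{BdJ}.

By Lemma~\ref{lem:pd} and induction on $\Lambda$, the ring $P_\Lambda$ is a $\delta$-ring with $\varphi(X_\lambda)=X_\lambda^p$. This $\varphi$ is determined by the universal property, so it is natural and induces the crystalline Frobenius. Make $P_\Lambda$ a $B$-algebra through $\varphi:B\to\Bpd$, so that $dP_\Lambda=pP_\Lambda$. Elements of the PD ideal have $p$-th power divisible by $p$. Hence $a\mapsto\tilde a^p$ is a well-defined $B$-algebra map $A\to P_\Lambda/p$. Thus $P_\Lambda$ is a test ring, in which $X_\lambda$ is a root of $a_\lambda$.
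\end{construction}

\begin{proposition}\label{prop:crys}
The resulting map $D_\Lambda\cotimes_{B,\varphi}\Bpd\to P_\Lambda$ is an isomorphism. Consequently there are natural equivalences
\[
\Delta(A)\cotimes_{B,\theta}\calO\simeq\Omega_{A/\calO}
\qquad\text{and, if }B=\frS,\qquad
\Delta(A)\cotimes_\frS W(k)\simeq R\Gamma_{\mathrm{crys}}(A_k/W(k)).
\]
The second uses the map of Theorem~\ref{thm:BK}(3), and is compatible with $\varphi$.
\end{proposition}

\begin{proof}
For $\Lambda=\square$, both sides are $p$-completely \'etale over $\Bpd[X_i^{\pm1}]$. The kernel of $\Bpd/p\to\calO/p$ is a nil ideal, and modulo it the map is \eqref{eq:relfrob}. So it is an isomorphism.

Suppose the claim holds for $P=P_\Lambda$, and add a unit $a$. By Proposition~\ref{prop:roots}(1), it suffices to show that the ring $H$ formed from $R=P$ and $c=\tilde a^p$ equals $H'=P\langle X-\tilde a\rangle$ inside $P[\frac1p][X]$. The ring $H'$ is a $\delta$-ring by Lemma~\ref{lem:pd}. It contains $x_1$, because $X^p-\tilde a^p\equiv(X-\tilde a)^p$ modulo $pP[X]$. Hence $H\subset H'$.

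In $P$, each $\varphi^n(d)$ is a unit multiple of $p$. So $\langle m\rangle$ is a unit multiple of $m!$, by Legendre's formula. Thus $e_m$ has the same degree as $(X-\tilde a)^m/m!$, and the same leading coefficient up to a unit. The $e_m$ are therefore a basis of $H'$, and $H=H'$.

The two equivalences may be checked modulo $p$, where they follow from \eqref{eq:termwise} and Construction~\ref{cons:P}.
\end{proof}

\begin{corollary}\label{cor:sheaf}
The functor $\Delta$ satisfies Zariski descent on small algebras.
\end{corollary}

\begin{proof}
Descent for a finite affine cover is a finite limit condition. By derived Nakayama, it may be checked after tensoring with $\frS/(p,z)$, respectively $\Ainf/(p,\xi)$. It then becomes descent for the de~Rham complex.
\end{proof}

\section{The comparison with $A\Omega$}\label{sec:AOmega}

Throughout this section $B=\Ainf$, $d=[p]_q$, and $A$ is small. We prove the following.

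\begin{theorem}\label{thm:AOmega}
There is a natural $\varphi$-equivariant equivalence $\Delta(A)\simeq A\Omega_A$ of $E_\infty$-$\Ainf$-algebras.
\end{theorem}

Recall that for a $\mu$-torsion-free complex $M$ in degrees $\geq0$, the subcomplex $\eta_\mu M$ consists in degree $n$ of the elements of $\mu^nM^n$ whose differential lies in $\mu^{n+1}M^{n+1}$. This functor preserves quasi-isomorphisms \cite[\S6]{BMS1}.

\subsection{Two lemmas on differences}

If $x$ is a root of $a$, then so is $qx$. Hence $D_\Lambda$ and $R\{\Lambda\}$ carry commuting automorphisms $\gamma_\lambda$, where $\gamma_\lambda$ multiplies $X_\lambda$ by $q$ and fixes the other roots.

\begin{lemma}\label{lem:poincare}
Let $R$ be transversal. On $R\{a\}$, the operator $\gamma-1$ is divisible by $\mu$. The quotient $\nabla=(\gamma-1)/\mu$ is surjective with kernel $R$.
\end{lemma}

\begin{proof}
We have $\gamma x_0=x_0+\mu X$ and $\gamma x_1=x_1+\mu X^p$. Also $\delta(\mu)=\sum_{0<i<p}\frac1p\binom pi\mu^i$ and $\delta(X)=0$, so the ideal $\mu XH$ is stable under $\delta$. As $\gamma$ commutes with $\delta$, we get $\gamma x_n\equiv x_n$ modulo $\mu XH$ for all $n$. So $\partial=(\gamma-1)/(\mu X)$ preserves $H$. It is $R$-linear and sends $X^m$ to $[m]_qX^{m-1}$.

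If $p^j$ exactly divides $m\geq1$, then
\[
\langle m\rangle/\langle m-1\rangle=\prod_{n<j}\varphi^n([p]_q)=[p^j]_q,
\]
which is a unit multiple of $[m]_q$. By Lemma~\ref{lem:basis}, the $\partial e_m$ with $m\geq1$ are a basis of $H$. So $\partial$ is split surjective with kernel $R$, and this persists after completion. Finally, $\nabla=X\partial$, and $X$ is a unit in $R\{a\}$.
\end{proof}

Put $G=\Z^\Sigma$. Let $Q^\bullet$ be either $D_\Sigma^\bullet$, or $R\{\Sigma\times[\bullet]\}$ with $R$ transversal. For $g_1,\dots,g_n\in G$, there is a map of test rings $Q^n\to Q^0$ (over $R$ in the second case) given by
\[
X_{a,j}\mapsto q^{g_1(a)+\dots+g_j(a)}X_a\qquad(a\in\Sigma,\ 0\leq j\leq n).
\]
Together these define a map $\rho:Q^\bullet\to C^\bullet(G,Q^0)$ to the inhomogeneous group cochains. It is cosimplicial, as one checks on the roots.

\begin{lemma}\label{lem:divisible}
If $f\in N^nQ^\bullet$, then $\rho(f)$ takes values in $\mu^nQ^0$. Hence $\rho$ maps $NQ^\bullet$ into $\eta_\mu NC^\bullet(G,Q^0)$.
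\end{lemma}

\begin{proof}
For $1\leq j\leq n$, let $\tau_j$ be the automorphism of $Q^n$ that acts by $g_j$ on the copies $j,\dots,n$ of $\Sigma$. Let $s:Q^n\to Q^0$ be the total codegeneracy. Then $\rho(f)(g_1,\dots,g_n)=s\tau_1\cdots\tau_nf$.

The cochain $\rho(f)$ is normalized, so it vanishes whenever some $g_j$ is zero. In other words, the expression above vanishes whenever some of the $\tau_j$ are omitted. Therefore
\[
\rho(f)(g_1,\dots,g_n)=s(\tau_1-1)\cdots(\tau_n-1)f .
\]
Since $Q^n=Q^0\{\Sigma\times\{1,\dots,n\}\}$, Lemma~\ref{lem:poincare} shows that each $\tau_j$ is the identity modulo $\mu$. The operators $\tau_j-1$ are $\Ainf$-linear, so their product is divisible by $\mu^n$.
\end{proof}

\subsection{The comparison map}

Let $Y$ be the generic fibre of $\mathrm{Spf}\,A$. For a family $\Lambda$ containing a framing $\square$, let $U_\Lambda\to Y$ be the pro-\'etale $\Z_p^\Lambda$-torsor of compatible $p$-power roots $a_\lambda^\flat$ of the $a_\lambda$. It is affinoid perfectoid, being pro-finite-\'etale over $U_\square$. Put $\bbA_\Lambda=\bbA_{\inf}(U_\Lambda)$. The \v Cech complex of $\bbA_{\inf}$ for the cover $U_\Sigma\to Y$ is
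\[
\bbA_\Sigma^\bullet:=\bbA_{\Sigma\times[\bullet]}=C^\bullet_{\mathrm{cont}}(\Z_p^\Sigma,\bbA_\Sigma);
\]
see \cite[\S\S4, 6]{Sch}.

We use the following local description of $A\Omega$ \cite[Theorem 9.4(iii), Lemma 9.6 and its proof]{BMS1}. One has $A\Omega_A\simeq L\eta_\mu R\Gamma(Y_{\text{pro\'et}},\bbA_{\inf})$. Let $A^\square\subset\bbA_\square$ be the completely \'etale $\Ainf[X_i^{\pm1}]$-algebra lifting $A$ along $\theta$, where $X_i=[T_i^\flat]$. Then the maps
\begin{equation}\label{eq:BMS}
L\eta_\mu R\Gamma_{\mathrm{cont}}(\Z_p^r,A^\square)\to L\eta_\mu R\Gamma_{\mathrm{cont}}(\Z_p^r,\bbA_\square)\to A\Omega_A
\end{equation}
are equivalences. For both modules, restriction to the discrete group $\Z^r$ does not change the cohomology \cite[Lemma 7.3]{BMS1}.

\begin{proof}[Proof of Theorem~\ref{thm:AOmega}]
There are three steps.

\smallskip
\emph{Constructing the map.} Via $\tilde\theta$, the ring $\bbA_\Lambda$ is a transversal test ring, and $[a_\lambda^\flat]$ is a root of $a_\lambda$. We obtain a map of cosimplicial $\delta$-rings $\alpha:D_\Sigma^\bullet\to\bbA_\Sigma^\bullet$, natural in $(A,\Sigma)$. By the universal property, the restriction of the cochain $\alpha(f)$ to the dense subgroup $\Z^\Sigma$ is the image of $\rho(f)$. Since multiplication by $\mu^n$ is a closed embedding, Lemma~\ref{lem:divisible} gives
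\begin{equation}\label{eq:divisible}
\alpha(N^nD_\Sigma^\bullet)\subset\mu^nN^n\bbA_\Sigma^\bullet .
\end{equation}
So we have natural $\varphi$-equivariant maps
\[
\Delta(A)\to\varinjlim_\Sigma\eta_\mu N\bbA_\Sigma^\bullet\to L\eta_\mu R\Gamma(Y_{\text{pro\'et}},\bbA_{\inf})\simeq A\Omega_A .
\]

\smallskip
\emph{Multiplicativity.} The multiplicative structure of $L\eta_\mu M$ is defined by viewing it as the connective cover of the $\mu$-adic filtration on $M$, for the Beilinson $t$-structure \cite[\S5.1]{BMS2}. Here a filtered complex is connective if $\gr^i\in D^{\leq i}$ for all $i$.

Filter $D_\Sigma^\bullet$ by the ideals $\alpha^{-1}(\mu^i\bbA_\Sigma^\bullet)$. Then $\alpha$ is a $\varphi$-equivariant map of filtered cosimplicial commutative rings. By \eqref{eq:divisible}, $\gr^iND_\Sigma^\bullet$ vanishes in degrees $>i$. So $\alpha$ factors uniquely through the connective cover, as a map of $E_\infty$-algebras. By uniqueness, this factorization is the one above.

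\smallskip
\emph{The map is an equivalence.} By Lemma~\ref{lem:independent} we may take $\Sigma=\square$. Write $D^\bullet=D_\square^\bullet$ and $G=\Z^r$. Modulo $(p,\xi)$, the map $D^0\to\bbA_\square$ is \eqref{eq:relfrob} followed by the natural map from $A/p$. By \'etaleness, it identifies $D^0$ with $A^\square$. Put $\calE(M)=\eta_\mu NC^\bullet(G,M)$. By \eqref{eq:BMS}, it remains to show that $\rho:ND^\bullet\to\calE(D^0)$ is a quasi-isomorphism.

Suppose that $M$ is $\mu$-torsion-free and that $G$ acts trivially on $M/\mu$. Fix a homotopy equivalence between the normalized bar resolution and the Koszul resolution of $\Z$ over $\Z[G]$. It gives a quasi-isomorphism, natural in $M$,
\begin{equation}\label{eq:koszul}
\calE(M)\simeq\eta_\mu\mathrm{Kos}(M;\mu\nabla_1,\dots,\mu\nabla_r)\cong\mathrm{Kos}(M;\nabla_1,\dots,\nabla_r),
\end{equation}
where $\nabla_i=(\gamma_i-1)/\mu$. This applies to $M=R\{\square\}$ for transversal $R$. Using Lemma~\ref{lem:poincare} once for each variable, we see that $\calE(R\{\square\})$ is a resolution of $R$. It also applies to $M=D^0$, since $D^0/\mu$ embeds equivariantly in $D^0\{\square\}/\mu$ through the new copy of $\square$.

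Now consider the commutative square
\[
\begin{CD}
ND^\bullet @>\rho>> \calE(D^0)\\
@VVV @VVV\\
\Tot_j\,N\bigl(D^j\{\square\times[\bullet]\}\bigr) @>\rho>> \Tot_j\,\calE\bigl(D^j\{\square\}\bigr).
\end{CD}
\]
The bottom map is a quasi-isomorphism, because for each $j$ both sides resolve $D^j$. Next, $D^j\{\square\times[i]\}=D^i\{\square\times[j]\}$. As $j$ varies, this resolves $D^i$ by Lemma~\ref{lem:descent}, so the left map is a quasi-isomorphism. The case $i=0$, applied to each term of \eqref{eq:koszul}, shows that the right map is one too. Hence so is the top map.
\end{proof}

\section{Breuil--Kisin modules}\label{sec:BK}

It remains to globalize the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:BK}]
By Corollary~\ref{cor:sheaf}, $\Delta$ extends uniquely to a Zariski sheaf $R\Gamma_\frS(-)$ on quasicompact separated smooth formal $\calO_K$-schemes. Its value is computed by the finite \v Cech complex of any finite cover by small affine opens. In particular, it is derived $I$-complete.

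Completed base change commutes with finite limits. So Proposition~\ref{prop:crys} gives (2) and (3) with completed tensor products. Likewise, Corollary~\ref{cor:basechange} and Theorem~\ref{thm:AOmega} give the equivalence in (1) with a completed tensor product.

Let $\frX$ be proper. By (3), the reduction of $R\Gamma_\frS(\frX)$ modulo $(p,z)$ is a Frobenius twist of $R\Gamma_{\mathrm{dR}}(\frX_k/k)$, which is perfect. So $R\Gamma_\frS(\frX)$ is perfect over $\frS$, and the completions can be dropped.

Finally, by \cite[Theorem 14.3]{BMS1}, the complex $R\Gamma_{\Ainf}(\frX_{\calO_C})[\frac1\mu]$ is the stated base change of \'etale cohomology, and the linearized Frobenius of $R\Gamma_{\Ainf}(\frX_{\calO_C})$ is invertible after inverting $\tilde\xi$. The map $\frS\to\Ainf$ is local and flat \cite[Lemma 4.30]{BMS1}, hence faithfully flat, and $E\Ainf=\tilde\xi\Ainf$. The remaining assertions of (1) follow.
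\end{proof}

\section{The comparison with $\TC^-$}\label{sec:TC}

We return to $B=\Ainf$, $d=[p]_q$ and $\calO=\calO_C$. All spectra in this section are $p$-completed. After the preliminaries of \S\ref{ss:prelim}, we show in \S\ref{ss:lift} that $\pi_0\TC^-$ supplies test rings. Theorem~\ref{thm:TC} is deduced in \S\ref{ss:compare}.

\subsection{Reminders on $\THH$}\label{ss:prelim}

Write $F(S)=\pi_0\TC^-(S)=\pi_0\TP(S)$, with its cyclotomic Frobenius $\varphi$. Suppose that $\THH(S)$ has homotopy only in even degrees. Then the homotopy fixed point and Tate spectral sequences degenerate. They give $F(S)$ a complete multiplicative filtration $\calN^m$, with $\gr^m=\pi_{2m}\THH(S)$. If $v\in\pi_{-2}\TC^-(S)$ lifts the generator of $H^2(BS^1)$, then $v$ is invertible in $\pi_*\TP(S)$, and $\calN^m=v^m\pi_{2m}\TC^-(S)$.

The same applies to $\HP_0$, whose filtration we denote by $\Fil^m$. The \emph{symbol} of an element of the $m$-th step is its class in $\gr^m$. We use two further standard facts.

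\smallskip
(a) \emph{Let $S=R/(t_1,\dots,t_s)$ for a Koszul-regular sequence. Then $\HH_*(S/R)=S\langle y_1,\dots,y_s\rangle$ is a PD polynomial ring on classes of degree $2$, and $y_i$ is the symbol of $t_i\in\Fil^1\HP_0(S/R)$.}

Indeed, replace $S$ by the Koszul algebra on generators $\varepsilon_i$ with boundaries $t_i$. In one variable, the normalized Hochschild complex is the PD polynomial ring over the Koszul algebra on $\mathsf B\varepsilon=1\otimes\varepsilon$, where $\mathsf B$ is Connes' operator. The general case is a tensor product of these. In the periodic complex, the boundary of $\varepsilon_i$ is $t_i+\mathsf B\varepsilon_i$. So we may take $y_i=-\mathsf B\varepsilon_i$.

\smallskip
(b) \emph{Suppose that $\pi_*\THH(S)$ is even and $p$-torsion-free. Then $S^\flat\to S/p$ lifts uniquely to a ring map $\iota:W(S^\flat)\to F(S)$, and $\iota$ commutes with $\varphi$.}

Indeed, $F(S)=\varprojlim F(S)/(p^n,\calN^m)$ is a limit of nilpotent thickenings of $S/p$. Maps from the Witt vectors of a perfect ring lift uniquely through such thickenings. The map $\varphi$ covers the Frobenius of $S/p=\pi_0S^{tC_p}$ by \cite[Corollary IV.2.4]{NS}, so $\varphi\iota=\iota\varphi$ by uniqueness. The same uniqueness holds for maps to $\HP_0$, when $\HH_*$ is even and $p$-torsion-free.

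\begin{lemma}\label{lem:O}
One has $\pi_*\THH(\calO)=\calO[u]$ with $u$ of degree $2$, and $\iota:\Ainf\to F(\calO)$ is an isomorphism. One can choose $u\in\pi_2\TC^-(\calO)$ with $uv=\xi$. Moreover, $\varphi(v)$ is divisible by $d$.
\end{lemma}

\begin{proof}
The $p$-completed cotangent complexes of $\Ainf$ and $W(\kappa)$ over $\Z$ vanish. By (a), we get $\HH_*(\calO)=\HH_*(\calO/\Ainf)=\calO\langle y\rangle$, and also $\HH(\calO)\dotimes_\calO\kappa\simeq\HH(\kappa)$.

The Postnikov filtration of $\THH(\Z)$ induces an increasingly connective filtration of $\THH(-)$, with graded pieces $\HH(-)\dotimes_\Z\pi_i\THH(\Z)[i]$. The groups $\pi_i\THH(\Z)$ are finite for $i>0$, by finiteness of the stable stems. Hence $\THH(\calO)\dotimes_\calO\kappa\simeq\THH(\kappa)$. Also, $\pi_n\THH(\calO)$ is finitely presented over the valuation ring $\calO$, of rank one for even $n\geq0$ and rank zero otherwise. In particular it is a sum of cyclic modules.

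B\"okstedt's theorem says that $\pi_*\THH(\kappa)=\kappa[u]$; see \cite[\S5]{HM}. The free summands already account for all of this, so there are no torsion summands. Thus $\pi_*\THH(\calO)=\calO[u]$.

By (a) and (b), the symbol of $\iota(\xi)$ in $\calO u$ maps to the generator $y$ of $\HH_2(\calO)$. So it is a generator. Hence $\iota$ is an isomorphism on graded rings, and so an isomorphism. In particular $\calN^1=(\xi)$, and we may choose $u$ with $uv=\xi$.

Write $\varphi(u)=b_1v^{-1}$ and $\varphi(v)=b_2v$ with $b_i\in\Ainf$. Then $b_1b_2=d$ is distinguished, so one factor is a unit. Since $v$ vanishes in $\pi_*\THH(\calO)$, the element $\varphi(v)$ vanishes in the nonzero ring $\pi_*\calO^{tC_p}$. So $b_2$ is not a unit, and $b_1$ is.
\end{proof}

Let $A$ be a smooth $\calO$-algebra. Let $\mathcal B$ be the class of quasisyntomic $A$-algebras $S$ for which the Frobenius of $S/p$ is surjective.

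\begin{lemma}\label{lem:S}
Let $S\in\mathcal B$ and $F=F(S)$.
\begin{enumerate}
\item $\HH_*(S/\calO)$ and $\pi_*\THH(S)$ are even and $p$-torsion-free. The element $\xi$ is a nonzerodivisor on $F$, and $F/\xi=\HP_0(S/\calO)$ as filtered rings.
\item $F$ is $I$-adically complete, $(p,d)$ is regular on $F$, and $\varphi(\calN^m)\subset d^mF$.
\item If $A\to S$ is a cover with \v Cech nerve $S^\bullet$, then $R\Gamma_{\mathrm{syn}}(A,F(-))\simeq F(S^\bullet)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $L_{(S/p)/(\calO/p)}$ has Tor-amplitude in $[-1,0]$. Its $H^0$ vanishes, since Frobenius is surjective. So it is $M_S[1]$ for a flat module $M_S$. The Hochschild--Kostant--Rosenberg filtration then shows that $\HH(S/\calO)/p$ is even, with $\pi_{2i}=\Gamma^i(M_S)$. So $\HH_*(S/\calO)$ is even and $p$-torsion-free. Since $\THH(S)\otimes_{\THH(\calO)}\calO=\HH(S/\calO)$, there is an $S^1$-equivariant cofiber sequence
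\[
\THH(S)[2]\xrightarrow{u}\THH(S)\to\HH(S/\calO).
\]
The assertion on $\THH(S)$ follows by induction on the degree. The rest follows by taking Tate constructions, as $uv=\xi$.

(2) The ring $F=\varprojlim F/\calN^m$ is derived $(p,\xi)$-complete, and $(\xi,p)$ is regular on it by (1). So it is classically complete and $(p,\xi)$ is regular. The same holds for $(p,d)$, since $d\equiv\xi^p$ modulo $p$. The last assertion follows from $d\mid\varphi(v)$.

(3) Every object of the site has a cover in $\mathcal B$, obtained by adjoining compatible $p$-power roots of all its elements. The \v Cech nerve of any cover by an object of $\mathcal B$ lies in $\mathcal B$. By Cartan's criterion, it suffices to show that $F(S)\to F(S'^\bullet)$ is a quasi-isomorphism for every cover $S\to S'$ in $\mathcal B$. By (1) and completeness, it suffices to show this for the functors $\Gamma^i(M_S)$.

Define $M_{S'/S}=L_{(S'/p)/(S/p)}[-1]$, which is again a flat module. The transitivity sequence gives $\Gamma^i(M_{S'^\bullet})$ a finite filtration with graded pieces
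\[
\Gamma^{i-j}(M_S)\otimes_{S/p}\Gamma^j(M_{S'^\bullet/S}).
\]
The piece with $j=0$ resolves $\Gamma^i(M_S)$, and the others are acyclic. Both statements may be checked after the faithfully flat base change $S/p\to S'/p$. There the cover has a section, so its \v Cech nerve is homotopy equivalent to that of the identity map.
\end{proof}

\subsection{The cyclotomic Frobenius is a Frobenius lift}\label{ss:lift}

Let $A$ be small, and let $\Lambda$ be a family containing a framing $\square$. Put
\[
S_\Lambda=\bigl(A[X_\lambda^{1/p^\infty}:\lambda\in\Lambda]/(X_\lambda-a_\lambda)\bigr)^\wedge_p .
\]
This is a quasisyntomic cover of $A$. The rings $S_\square$ and $R=S_\square[X_\lambda^{1/p^\infty}:\lambda\notin\square]^\wedge_p$ are perfectoid. The ring $S_\Lambda$ is the quotient of $R$ by the elements $t_\lambda=X_\lambda-a_\lambda$ for $\lambda\notin\square$. These are Koszul-regular, being monic in distinct variables modulo $p$. In particular $S_\Lambda\in\mathcal B$.

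The $p$-completion of $L_{R/\calO}$ vanishes. So Lemma~\ref{lem:S} and (a) give
\begin{equation}\label{eq:gr}
\overline F:=F(S_\Lambda)/\xi=\HP_0(S_\Lambda/R),\qquad \gr^*\overline F=S_\Lambda\langle y_\lambda:\lambda\notin\square\rangle,
\end{equation}
where $y_\lambda$ is the symbol of $t_\lambda$. By the uniqueness in (b), the map $W(R^\flat)\to\overline F$ induced by $\iota$ is $\theta$ followed by the structure map $R\to\overline F$.

\begin{proposition}\label{prop:froblift}
The cyclotomic Frobenius makes $F=F(S_\Lambda)$ a $\delta$-ring.
\end{proposition}

\begin{proof}
The operator $\delta$ is defined on $F[\frac1p]$, and it preserves the image of $\iota$. Let $F_0\subset F$ be the subring of those $f$ for which $bf$ lies in the image of $\iota$, for some product $b$ of elements $\varphi^n(d)$, $n\geq0$. Any such $b$ is a nonzerodivisor on $F/p$.

\smallskip
\emph{The subring $F_0$ is stable under $\delta$.} For $f$ and $b$ as above, \eqref{eq:delta} gives
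\[
\varphi(b)\delta(f)=\delta(bf)-\delta(b)f^p\in F_0 .
\]
So $\varphi(b)$ kills the class of $p\delta(f)$ in $F/p$. This class is therefore zero, that is, $\delta(f)\in F$. The same formula then shows that $\delta(f)\in F_0$.

\smallskip
\emph{The subring $F_0$ is dense.} Let $f\in F_0\cap\calN^1$. By Lemma~\ref{lem:S}(2), the element
\[
f'=\varphi(f)/d-\delta(f)
\]
lies in $F$, hence in $F_0$. As $d\equiv p$ modulo $\xi$, we have $pf'=f^p$ in $\overline F$. In particular $f'\in\calN^1$, since $S_\Lambda$ is $p$-torsion-free.

The image of $F_0$ in $\overline F$ contains the image of $R$. Iterating $f\mapsto f^p/p$, starting from $t_\lambda$, and taking products, we see that it contains all $t_\lambda^n/n!$. Since $\gr^*\overline F$ is $p$-torsion-free, $t_\lambda^n/n!$ lies in $\Fil^n$ and has symbol $y_\lambda^n/n!$. So \eqref{eq:gr} gives $F=F_0+\calN^m+\xi F$ for every $m$. Substituting this identity into itself repeatedly, and using $\xi^m\in\calN^m$, we get $F=F_0+\calN^m$.

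\smallskip
\emph{Conclusion.} The map $f\mapsto\varphi(f)-f^p$ is additive modulo $p$. It sends $F_0$ into $pF$. It sends $\calN^m$ into $d^mF+\calN^m\subset pF+\calN^m$. So its image lies in $\bigcap_m(pF+\calN^m)$. This intersection is $pF$, because $F=\varprojlim F/\calN^m$ and each $F/\calN^m$ is $p$-torsion-free.
\end{proof}

\subsection{The comparison map}\label{ss:compare}

\begin{proof}[Proof of Theorem~\ref{thm:TC}]
Both sides satisfy Zariski descent, so it suffices to construct a natural equivalence for small $A$. By Theorem~\ref{thm:AOmega}, we may replace $A\Omega_A$ by $\Delta(A)$.

\smallskip
\emph{Constructing the map.} By Lemma~\ref{lem:S} and Proposition~\ref{prop:froblift}, the composite
\[
A\to S_\Lambda=F(S_\Lambda)/\calN^1\xrightarrow{\varphi}F(S_\Lambda)/d
\]
makes $F(S_\Lambda)$ a test ring. The element $x=\iota([X_\lambda^\flat])$ lifts $a_\lambda\in S_\Lambda$ and satisfies $\varphi(x)=x^p$, so it is a root of $a_\lambda$. We obtain natural maps of $\delta$-rings $\beta:D_\Lambda\to F(S_\Lambda)$. The \v Cech nerve of $A\to S_\Sigma$ is $S_{\Sigma\times[\bullet]}$. So Lemma~\ref{lem:S}(3) yields
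\[
\Delta(A)\xrightarrow{\beta}\varinjlim_\Sigma F(S_{\Sigma\times[\bullet]})\simeq R\Gamma_{\mathrm{syn}}(A,\pi_0\TC^-(-;\Z_p)).
\]
As $\beta$ is a natural map of cosimplicial $\delta$-$\Ainf$-algebras, this is a natural $\varphi$-equivariant map of $E_\infty$-$\Ainf$-algebras.

\smallskip
\emph{The map is an equivalence.} We may take $\Sigma=\square$. Both complexes are derived $\xi$-complete and termwise $\xi$-torsion-free, so we may also reduce modulo $\xi$. Put $S^n=S_{\square\times[n]}$ and $\overline F{}^n=F(S^n)/\xi$. By Proposition~\ref{prop:crys},
\[
P^n:=D_\square^n/\xi=A\langle t_{ij}:1\leq i\leq r,\ 1\leq j\leq n\rangle^\wedge,\qquad t_{ij}=X_{i,j}-X_{i,0}.
\]
This is the completed PD envelope of the diagonal. Let $\Fil^mP^n$ be its $p$-completed PD filtration.

The map $\beta:P^n\to\overline F{}^n$ sends the $t_{ij}$ to the elements $t_\lambda$ of \eqref{eq:gr}. Since $\gr^*\overline F{}^n$ is $p$-torsion-free and $p$-complete, $\beta$ is filtered. On $\gr^0$ it is the structure map $A\to S^n$. Indeed, the two maps agree on the $T_i$, and modulo $p$ by \eqref{eq:relfrob}, so they agree by \'etaleness. Hence \eqref{eq:gr} gives an isomorphism of cosimplicial modules
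\[
\gr^mP^\bullet\otimes_AS^\bullet\cong\gr^m\overline F{}^\bullet .
\]
Each $\gr^mP^n$ is finite free over $A$, and $S^\bullet$ resolves $A$. By the Eilenberg--Zilber theorem, $\gr^m\beta$ is a quasi-isomorphism. Therefore $P^\bullet/\Fil^m\simeq\overline F{}^\bullet/\Fil^m$ for all $m$.

Finally, $\Fil^mP^\bullet$ is acyclic for $m>r$. This is the filtered Poincar\'e lemma \cite[Theorem 7.2]{BO}, and the argument is as follows. The de~Rham complex in the last set of variables, with terms $\Fil^{m-i}P^{n+1}\otimes_A\Omega^i_{A/\calO}$, resolves $\Fil^mP^n$. For fixed $i$, the cosimplicial module $\Fil^{m-i}P^{\bullet+1}$ has an extra codegeneracy. So it resolves $\Fil^{m-i}P^0$, which is zero as $i\leq r<m$.

Passing to the limit over $m$, we obtain
\[
P^\bullet\simeq R\varprojlim_m P^\bullet/\Fil^m\simeq R\varprojlim_m\overline F{}^\bullet/\Fil^m=\overline F{}^\bullet .\qedhere
\]
\end{proof}

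\end{document}
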